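\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Qd}{\mathcal{Q}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Lower semicontinuity under parabolic constraints]{A short proof of lower semicontinuity under parabolic constraints}
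\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schiffer and Xylander on weak lower semicontinuity of $\A$-quasiconvex integrals with $(p,q)$-growth under parabolic constraints. Lipschitz truncation and the non-linear projection are replaced by a pointwise truncation and one linear heat equation, whose viscosity depends on the truncation level. The argument also covers pseudo-differential constraints and the non-Newtonian Navier--Stokes system.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns integral functionals $\int f(\epsilon,\sigma)$ whose arguments are linked by a system
\begin{equation}\label{eq:intro}
\begin{cases}
\partial_t u=\Qd\sigma,\\
\epsilon=\Qd^\ast u,
\end{cases}
\end{equation}
in which
\begin{itemize}
\item $\Qd$ is a constant-rank differential operator in space, for instance the divergence;
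\item $\epsilon\in L_p$ plays the role of a temperature gradient or a rate of strain;
\item $\sigma\in L_q$ plays the role of a flux or a stress.
\end{itemize}
Eliminating $u$ leaves a linear constraint $\A(\epsilon,\sigma)=0$. Schiffer \& Xylander \cite[Theorem~4.4]{SX} proved that $\A$-quasiconvexity of $f$ implies weak lower semicontinuity in $L_p\times L_q$, even if $\A(\epsilon_j,\sigma_j)$ only converges in a negative Sobolev space with a small exponent $r>1$. Their variational theory of non-Newtonian fluids rests on this theorem. Our aim is to give a simpler proof of it.

\subsection{Earlier approaches}
For a homogeneous operator and a single exponent, Fonseca \& M\"uller \cite{FM} truncate the sequence pointwise, project it onto $\ker\A$ by a Fourier multiplier, and obtain Jensen's inequality for its Young measure (cf.\ \cite{KP,FMP,Kri} for gradients). Prosinski \cite{Pro} carries out this scheme for derivatives of mixed order, again with one exponent. If $p\neq q$, there is an obstacle: the multiplier mixes $\epsilon$ and $\sigma$, and so does not act on $L_p\times L_q$.

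The proof in \cite{SX}, the only one we know of, overcomes this with two non-linear tools. A parabolic Lipschitz truncation of test functions improves the convergence of $\A(\epsilon_j,\sigma_j)$ to a negative space with two exponents (\cite[Lemma~3.5]{SX}, cf.\ \cite{CDM,GRS}). A minimisation problem in that space then yields a non-linear projection onto $\ker\A$ \cite[Lemma~3.3]{SX}. These steps are combined with reductions to equi-integrable sequences and to constant limits, a splitting into temporal and spatial frequencies, and a local Lipschitz estimate for $f$.

\subsection{The idea of the proof}
We use none of these steps. Instead, we let the linear projection depend on the truncation level. Solving a heat equation with viscosity $\kappa$ gives an explicit projection $\Pi_\kappa$ onto the mean-free part of $\ker\A$. It is bounded for the norm $\|\epsilon\|_{L_s}+\kappa^{-1}\|\sigma\|_{L_s}$, uniformly in $\kappa$. If we discard the values with $\max\{|\epsilon|^p,|\sigma|^q\}>\lambda$ and choose
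\[
\kappa=\lambda^{1/q-1/p},
\]
then $\epsilon$ and $\kappa^{-1}\sigma$ are cut at the \emph{same} height. Interpolation between one exponent below $p,q$ and one above them shows that $\Pi_\kappa$ moves the truncated sequence only slightly in $L_p\times L_q$. Apart from elementary facts, the proof needs just the Marcinkiewicz multiplier theorem and the existence of Young measures.

The overall scheme is thus that of \cite{FM}, and a linear parabolic projection for $p=q$ is already in \cite[Corollary~3.4]{SX}. Our choice of $\kappa$ is a form of DiBenedetto's intrinsic scaling \cite{DiB}: for dual exponents and $\lambda=\gamma^p$ it reads $\kappa=\gamma^{p-2}$. The same scaling fixes the shape of the cylinders in parabolic Lipschitz truncation \cite{KL,DRW,BDS}. The point here is that it suffices to put this scaling into a multiplier, so that no maximal functions or coverings are needed.

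\subsection{Overview of the results}
We prove the following.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The main theorem \cite[Theorem~4.4]{SX}, for all its exponents and operators (Theorem~\ref{thm:main}). The standing assumptions of \cite{SX} that $\Pd^\ast$ is spanning and that the domain is Lipschitz are not needed.
\item\label{R2} Its pseudo-differential version \cite[Corollary~5.6]{SX} (Theorem~\ref{thm:pseudo}).
\item\label{R3} Lower semicontinuity along Navier--Stokes flows of bounded energy for $p>\frac{2d}{d+2}$, without any estimate on the pressure, and the resulting existence of minimisers (Theorem~\ref{thm:NS} and Corollary~\ref{cor:NS}).
\end{enumerate}

\subsection{Structure}
Section~\ref{sec:proj} constructs the projections and Section~\ref{sec:lsc} completes the proof of \ref{R1}. The supplements \ref{R2} and \ref{R3} follow in Sections~\ref{sec:pseudo} and~\ref{sec:NS}.

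\subsection*{Notation}
We write $\T_d=\R^d/\Z^d$ and $\T=\T_{d+1}$. The space-time domain is $U=\mathcal T\times\Omega$, where $\mathcal T$ is $(0,T)$ or $\T_1$, and $\Omega$ is a bounded open subset of $\R^d$ or is $\T_d$. Points are denoted by $z=(t,x)$ and frequencies by $\xi=(\xi_t,\xi_x)$. A \emph{small cube} is an open cube $D\Subset U$ of side less than $1$. We identify it with its image in $\T$, so that functions supported in $D$ extend by zero to $\T$. The Moore--Penrose inverse of a matrix $M$ is $M^\dagger$. It depends smoothly on $M$ as long as the rank is constant, and $MM^\dagger$ and $M^\dagger M$ are the orthogonal projections onto $\Image M$ and $(\ker M)^\perp$.

\section{Linear projections for parabolic operators}\label{sec:proj}

\subsection{The operator $\A$}
Let $\Qd=\sum_{|\alpha|=k}Q_\alpha\partial_x^\alpha$, $k\ge1$, have constant real coefficients and act on $\R^m$-valued functions. Suppose that its symbol $\Qd[\xi_x]=\sum Q_\alpha(2\pi i\xi_x)^\alpha$ has constant rank for $\xi_x\ne0$. Let $\Pd$ be a potential of $\Qd$, i.e.\ an operator of the same kind, of order $k'\geq1$, with $\Image\Pd[\xi_x]=\ker\Qd[\xi_x]$ for $\xi_x\neq0$. A star indicates that the coefficients are transposed. As in \cite{SX}, put
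\begin{equation}\label{eq:A}
\A(\epsilon,\sigma)=(\partial_t\epsilon-\B\sigma,\ \Pd^\ast\epsilon),\qquad \B=\Qd^\ast\Qd.
\end{equation}
Except in Lemma~\ref{lem:cutoff}, only the following property of $\B$ will matter:
\begin{enumerate}[label=(B)]
\item\label{B} For $\xi_x\ne0$ the symbol $\B[\xi_x]$ is real, even, smooth, $2k$-homogeneous and of constant rank, and $\Image\B[\xi_x]=\ker\Pd^\ast[\xi_x]$.
\end{enumerate}

\subsection{Fourier multipliers}
The Marcinkiewicz theorem, transferred to the torus \cite[Corollary~6.2.5 and Theorem~4.3.7]{Gra}, states the following. For $\phi\in C^\infty(\R^{d+1})$ and $1<s<\infty$, the multiplier with symbol $\phi|_{\Z^{d+1}}$ has norm at most
\begin{equation}\label{eq:Marc}
C_{s,d}\max_{\beta\in\{0,1\}^{d+1}}\sup_\xi|\xi^\beta\partial^\beta\phi(\xi)|
\end{equation}
on $L_s(\T)$. We call a symbol \emph{spatial} if it is a smooth homogeneous function of $\xi_x\ne0$. We call it \emph{parabolic} if it is smooth for $\xi\ne0$ and homogeneous under $\xi\mapsto(\rho^{2k}\xi_t,\rho\xi_x)$, $\rho>0$. Symbols are set to zero on the excluded set, $\{\xi_x=0\}$ or $\{0\}$.

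\begin{lemma}[Multipliers]\label{lem:mult}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{m1} Spatial and parabolic multipliers of degree at most $0$ are bounded on $L_s(\T)$ for all $1<s<\infty$. If $\phi$ is parabolic of degree $0$, the bound for the symbol $\phi(\xi_t/\kappa,\xi_x)$ is uniform in $\kappa>0$.
\item\label{m2} If a multiplier is bounded on all these spaces and its symbol tends to zero at infinity in $\Z^{d+1}$, then it is compact on each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{m1} Multiply the symbol by a fixed smooth cut-off, depending on $|\xi_x|$ or on $|\xi|$ respectively, which vanishes near the excluded set and equals $1$ at distance at least $1$ from it. The operator is unchanged. As $\xi^\beta\partial^\beta\phi$ has the same homogeneity as $\phi$, the quantity \eqref{eq:Marc} is finite for the product. In degree $0$, the numbers $\sup_{\xi\neq0}|\xi^\beta\partial^\beta\phi|$ are finite and invariant under dilations of $\xi_t$.

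\ref{m2} Let $M$ be the multiplier and $F_n$ the Fej\'er means, which have finite rank. The operators $M-MF_n$ are uniformly bounded on each $L_s$ and tend to zero in norm on $L_2$. By interpolation they tend to zero in norm on each $L_s$.
\end{proof}

\subsection{Projections via the heat equation}
For $\kappa>0$ set
\[
\Lambda=(-\Delta_x)^k,\qquad H_\kappa=\partial_t+\kappa\Lambda,\qquad R_\kappa=\kappa\Lambda H_\kappa^{-1},\qquad E=\B\B^\dagger .
\]
The multipliers $E$, $\Lambda^{-1}\B$ and $\Lambda\B^\dagger$ are spatial of degree $0$. The multiplier $R_1$ is parabolic of degree $0$, and $R_\kappa[\xi]=R_1[\xi_t/\kappa,\xi_x]$. Define $\Pi_\kappa(\epsilon,\sigma)=(\bar\epsilon,\bar\sigma)$ by
\begin{equation}\label{eq:Pi}
\bar\epsilon=R_\kappa\bigl(E\epsilon+\kappa^{-1}\Lambda^{-1}\B\sigma\bigr),\qquad
\bar\sigma=\sigma-\int_\T\sigma\dd z+\kappa\Lambda\B^\dagger(\epsilon-\bar\epsilon).
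\end{equation}

\begin{lemma}[Projection with viscosity $\kappa$]\label{lem:proj}
Let $1<s<\infty$ and $\epsilon,\sigma\in L_s(\T;\R^m)$. Then $(\bar\epsilon,\bar\sigma)$ is real, has mean zero and satisfies $\A(\bar\epsilon,\bar\sigma)=0$. With $C_s$ independent of $\kappa$,
\begin{equation}\label{eq:bound}
\|\bar\epsilon\|_{L_s}+\kappa^{-1}\|\bar\sigma\|_{L_s}\le C_s\bigl(\|\epsilon\|_{L_s}+\kappa^{-1}\|\sigma\|_{L_s}\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:error}
\epsilon-\bar\epsilon=\int_\T\epsilon\dd z+H_\kappa^{-1}(\partial_t\epsilon-\B\sigma)+R_\kappa(\Pd^\ast)^\dagger\Pd^\ast\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mult}\,\ref{m1} gives \eqref{eq:bound}. Both means vanish, and the functions are real because all symbols in \eqref{eq:Pi} satisfy $\phi(-\xi)=\overline{\phi(\xi)}$. We have $E\bar\epsilon=\bar\epsilon$, so $\Pd^\ast\bar\epsilon=0$ by \ref{B}. Since $H_\kappa\bar\epsilon=\kappa\Lambda E\epsilon+\B\sigma$,
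\[
\partial_t\bar\epsilon=\B\sigma+\kappa\Lambda E(\epsilon-\bar\epsilon)=\B\bar\sigma .
\]
For \eqref{eq:error}, subtract $\bar\epsilon=R_\kappa E\epsilon+H_\kappa^{-1}\B\sigma$ from $\epsilon=\int_\T\epsilon\dd z+H_\kappa^{-1}\partial_t\epsilon+R_\kappa\epsilon$. Then use that $\Id-E=(\Pd^\ast)^\dagger\Pd^\ast$ for $\xi_x\ne0$, whereas $R_\kappa$ vanishes for $\xi_x=0$.
\end{proof}

\subsection{Convergence properties}
Fix $1<r<\infty$.

\begin{definition}\label{def:free}
A sequence $v_j=(\epsilon_j,\sigma_j)\weakto0$ in $L_r$, on $U$ or on $\T$, is \emph{asymptotically $\A$-free} if, as distributions,
\begin{equation}\label{eq:free}
\partial_t\epsilon_j-\B\sigma_j=\partial_ta_j+\sum_{|\alpha|\le2k}\partial_x^\alpha b_{j,\alpha},\qquad
\Pd^\ast\epsilon_j=\sum_{|\alpha|\le k'}\partial_x^\alpha c_{j,\alpha},
\end{equation}
where the leading coefficients ($a_j$, the $b_{j,\alpha}$ with $|\alpha|=2k$ and the $c_{j,\alpha}$ with $|\alpha|=k'$) tend to zero strongly in $L_r$, and the others tend to zero weakly in $L_r$.
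\end{definition}

\begin{lemma}[Cut-off]\label{lem:cutoff}
If $v_j$ is asymptotically $\A$-free on $U$, $D$ is a small cube and $\eta\in C_c^\infty(D)$, then $\eta v_j$ is asymptotically $\A$-free on $\T$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:free} by $\eta$. On both sides, move $\eta$ under the derivatives by
\begin{equation}\label{eq:Leibniz}
\eta\,\partial_tg=\partial_t(\eta g)-(\partial_t\eta)g,\qquad
\eta\,\partial_x^\alpha g=\partial_x^\alpha(\eta g)+\sum_{\beta<\alpha}\partial_x^\beta(\eta_{\alpha\beta}\,g),
\end{equation}
where $\eta_{\alpha\beta}\in C_c^\infty(D)$. The additional terms are not leading, and their coefficients tend to zero weakly. Every term has compact support in $D$, so the identities hold on $\T$.
\end{proof}

\begin{lemma}[Projection error]\label{lem:conv}
If $v_j$ is asymptotically $\A$-free on $\T$, then
\begin{equation}\label{eq:star}
(\Id-\Pi_\kappa)v_j\longrightarrow0\quad\text{in }L_r(\T)\quad\text{for each fixed }\kappa>0 .
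\end{equation}
\end{lemma}

\begin{proof}
The mean of $v_j$ tends to zero, so by \eqref{eq:Pi} it is enough to show $\epsilon_j-\bar\epsilon_j\to0$. Insert \eqref{eq:free} into \eqref{eq:error}. The coefficients are then acted on by
\[
H_\kappa^{-1}\partial_t,\qquad H_\kappa^{-1}\partial_x^\alpha\quad(|\alpha|\le2k),\qquad R_\kappa\circ(\Pd^\ast)^\dagger\partial_x^\alpha\quad(|\alpha|\le k').
\]
These operators are bounded on every $L_s$ by Lemma~\ref{lem:mult}\,\ref{m1}, which settles the leading terms. For the other terms, the symbol at $\xi\in\Z^{d+1}\setminus\{0\}$ is bounded by
\begin{equation}\label{eq:decay}
C_\kappa\,\frac{(1+|\xi_x|)^{2k-1}}{|\xi_t|+|\xi_x|^{2k}},
\end{equation}
which tends to zero at infinity. The corresponding operators are compact by Lemma~\ref{lem:mult}\,\ref{m2}, and turn weak into strong convergence.
\end{proof}

\section{Weak lower semicontinuity}\label{sec:lsc}
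Let $1<p,q<\infty$ and let $f\colon\R^m\times\R^m\to\R$ be continuous, with
\begin{equation}\label{eq:growth}
0\le f\le C(1+N),\qquad\text{where}\quad N(\hat\epsilon,\hat\sigma)=\max\{|\hat\epsilon|^p,|\hat\sigma|^q\}.
\end{equation}
The integrand is \emph{$\A$-quasiconvex} if
\begin{equation}\label{eq:qc}
f(\hat w)\le\int_\T f(\hat w+\psi)\dd z
\end{equation}
for every $\hat w\in\R^{2m}$ and every $\psi\in C^\infty(\T;\R^{2m})$ with mean zero and $\A\psi=0$. By mollification and \eqref{eq:growth}, this extends to all such $\psi$ in $(L_p\times L_q)(\T)$.

The spaces $\W^{-1,-2k}_{r,r}(U)$ and $\W^{0,-k'}_r(U)$ of \cite{SX} are the duals of $C_c^\infty(U)$ for the norms
\[
\|\partial_t\psi\|_{L_{r'}}+\|\nabla_x^{2k}\psi\|_{L_{r'}}+\Bigl|\int_U\psi\dd z\Bigr|
\qquad\text{and}\qquad\sum_{l=0}^{k'}\|\nabla_x^l\psi\|_{L_{r'}},
\]
respectively, where $r'=r/(r-1)$.

\begin{theorem}[Result \ref{R1}]\label{thm:main}
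Let $1<r\le\min\{p,q\}$, and let $f$ be $\A$-quasiconvex with \eqref{eq:growth}. If
\[
\begin{cases}
w_j\weakto w&\text{in }(L_p\times L_q)(U),\\
\A w_j\to\A w&\text{in }(\W^{-1,-2k}_{r,r}\times\W^{0,-k'}_r)(U),
\end{cases}
\]
then
\begin{equation}\label{eq:lsc}
\int_Uf(w)\dd z\le\liminf_{j\to\infty}\int_Uf(w_j)\dd z .
\end{equation}
\end{theorem}

For the rest of this section, $f$ is as in the theorem.

\subsection{Jensen's inequality on the torus}
A probability measure $\nu$ on $\R^{2m}$ is the \emph{limit distribution} of $v_j\colon\T\to\R^{2m}$ if $\int_\T F(v_j)\dd z\to\int F\dd\nu$ for all bounded continuous $F$. We recall three elementary facts. This convergence persists if $F$ is Borel and $\nu$-a.e.\ continuous and $F(v_j)$ is equi-integrable. For continuous $F\ge0$ one has $\int F\dd\nu\le\liminf\int_\T F(v_j)\dd z$. Finally, perturbations that vanish in measure do not change $\nu$.

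\begin{lemma}[Jensen's inequality]\label{lem:Jensen}
Let $1<r<\min\{p,q\}$. Suppose that $v_j$ is bounded in $(L_p\times L_q)(\T)$, satisfies \eqref{eq:star} and has limit distribution $\nu$. Then
\[
f(\hat w)\le\int f(\hat w+y)\dd\nu(y)\qquad\text{for all }\hat w\in\R^{2m}.
\]
\end{lemma}

\begin{proof}
Note that $\int N\dd\nu<\infty$, and fix $s>\max\{p,q\}$.

\smallskip\noindent\textit{Step 1: Scaling.}
For $\lambda>0$ put $\kappa=\lambda^{1/q-1/p}$ and, for $y=(\hat\epsilon,\hat\sigma)$,
\[
|y|_\lambda=\max\{\lambda^{-1/p}|\hat\epsilon|,\lambda^{-1/q}|\hat\sigma|\}=\lambda^{-1/p}\max\{|\hat\epsilon|,\kappa^{-1}|\hat\sigma|\}.
\]
By \eqref{eq:bound}, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:uniform}
\int_\T|(\Id-\Pi_\kappa)v|_\lambda^\ell\dd z\le C\int_\T|v|_\lambda^\ell\dd z,\qquad\ell\in\{r,s\}.
\end{equation}
With $\rho_1=\lambda^{-1/p}|\hat\epsilon|$ and $\rho_2=\lambda^{-1/q}|\hat\sigma|$ we have $|y|_\lambda=\max\{\rho_1,\rho_2\}$ and $N(y)=\lambda\max\{\rho_1^p,\rho_2^q\}$. Since $r<p,q<s$, it follows that
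\begin{align}
\lambda|y|_\lambda^s&\le N(y)&&\text{if }N(y)\le\lambda,\label{eq:low}\\
\lambda|y|_\lambda^r&\le N(y)&&\text{if }N(y)>\lambda,\label{eq:high}\\
N(y)&\le\delta\,\lambda|y|_\lambda^s+C_\delta\,\lambda|y|_\lambda^r&&\text{for all }y\text{ and all }\delta>0,\label{eq:interp}
\end{align}
where $C_\delta$ does not depend on $\lambda$.

\smallskip\noindent\textit{Step 2: Truncation and projection.}
We use only levels $\lambda$ with $\nu(\{N=\lambda\})=0$, which excludes at most countably many. Set
\[
g_j^\lambda=v_j\,\mathbf 1_{\{N(v_j)\le\lambda\}},\qquad e_j^\lambda=(\Id-\Pi_\kappa)g_j^\lambda .
\]
From \eqref{eq:uniform} and \eqref{eq:low},
\[
\limsup_{j\to\infty}\int_\T\lambda|e_j^\lambda|_\lambda^s\dd z\le C\lim_{j\to\infty}\int_\T N(g_j^\lambda)\dd z=C\int_{\{N\le\lambda\}}N\dd\nu .
\]
For the exponent $r$, write $e_j^\lambda=(\Id-\Pi_\kappa)v_j-(\Id-\Pi_\kappa)(v_j-g_j^\lambda)$. At fixed $\lambda$ the first term tends to zero in $L_r$ by \eqref{eq:star}. Also $|v_j|^r$ is equi-integrable, as $r<\min\{p,q\}$. Hence \eqref{eq:uniform} and \eqref{eq:high} give
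\[
\limsup_{j\to\infty}\int_\T\lambda|e_j^\lambda|_\lambda^r\dd z\le C\int_{\{N>\lambda\}}\lambda|y|_\lambda^r\dd\nu(y)\le C\int_{\{N>\lambda\}}N\dd\nu .
\]
We combine the two bounds by \eqref{eq:interp}:
\begin{equation}\label{eq:key}
\limsup_{j\to\infty}\int_\T N(e_j^\lambda)\dd z\le C\delta\int N\dd\nu+CC_\delta\int_{\{N>\lambda\}}N\dd\nu .
\end{equation}
As $\delta$ is arbitrary, the left-hand side tends to zero as $\lambda\to\infty$.

\smallskip\noindent\textit{Step 3: Quasiconvexity.}
By Step 2 we can pick $\lambda_n\to\infty$ and then $j_n\to\infty$ such that $g_n=g_{j_n}^{\lambda_n}$ and $e_n=e_{j_n}^{\lambda_n}$ satisfy
\[
\int_\T N(e_n)\dd z\to0,\qquad\limsup_{n\to\infty}\int_\T N(g_n)\dd z\le\int N\dd\nu .
\]
The function $\psi_n=g_n-e_n$ is the projection of a bounded function, so it is admissible in \eqref{eq:qc} by Lemma~\ref{lem:proj}. The set $\{g_n\ne v_{j_n}\}$ has measure at most $C/\lambda_n$. Thus $\psi_n-v_{j_n}\to0$ in measure, and $\psi_n$ has limit distribution $\nu$. The inequality $N(y-y')\le(1+\delta)N(y)+C_\delta N(y')$ shows that $\limsup_n\int_\T N(\psi_n)\dd z\le\int N\dd\nu$.

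Choose $K>0$ so that $F=K(1+N)-f(\hat w+\cdot)\ge0$. By \eqref{eq:qc},
\[
\int F\dd\nu\le\liminf_{n\to\infty}\int_\T F(\psi_n)\dd z\le K\int(1+N)\dd\nu-f(\hat w),
\]
and this is the assertion.
\end{proof}

\subsection{Localisation}
We use the existence theorem for Young measures in the following form \cite[Theorem~3.1 and Corollary~3.3]{Mue}. A bounded sequence in $L_1(U;\R^{2m})$ has a subsequence $v_j$ for which there is a weakly-$\ast$ measurable family of probability measures $(\mu_z)_{z\in U}$ with
\begin{equation}\label{eq:Young}
\int_U\int F(z,y)\dd\mu_z(y)\dd z\le\liminf_{j\to\infty}\int_UF(z,v_j(z))\dd z
\end{equation}
for all Carath\'eodory functions $F\ge0$. For bounded $F$ the integrals converge, as one sees by considering $\sup|F|\pm F$.

\begin{proposition}\label{prop:local}
Let $1<r<\min\{p,q\}$ and $w_j\weakto w$ in $(L_p\times L_q)(U)$. Suppose that $\eta(w_j-w)$ satisfies \eqref{eq:star} for every small cube $D$ and every $\eta\in C_c^\infty(D)$. Then \eqref{eq:lsc} holds.
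\end{proposition}

\begin{proof}
Pass to a subsequence that attains the lower limit in \eqref{eq:lsc} and for which $w_j-w$ generates a Young measure $(\mu_z)$. By \eqref{eq:Young}, $\int_U\int N\dd\mu_z\dd z<\infty$. The limit distribution $\nu$ of $\eta(w_j-w)$ on $\T$ is given by
\[
\int F\dd\nu=\int_D\int F(\eta(z)y)\dd\mu_z(y)\dd z+(1-|D|)F(0).
\]
Lemma~\ref{lem:Jensen} therefore yields
\[
|D|\,f(\hat w)\le\int_D\int f(\hat w+\eta(z)y)\dd\mu_z(y)\dd z .
\]
Let $\eta\to1$ pointwise in $D$ with $0\le\eta\le1$. By dominated convergence the inequality holds with $1$ in place of $\eta$. As $D$ is arbitrary, Lebesgue's differentiation theorem gives
\begin{equation}\label{eq:pointwise}
f(\hat w)\le\int f(\hat w+y)\dd\mu_z(y)
\end{equation}
for all rational $\hat w$ and all $z$ outside one null set. Both sides are continuous in $\hat w$ whenever $\int N\dd\mu_z<\infty$. So for almost every $z$, \eqref{eq:pointwise} holds for all $\hat w$, and in particular for $\hat w=w(z)$. Integrate over $U$ and apply \eqref{eq:Young} to $F(z,y)=f(w(z)+y)$.
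\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Hahn--Banach theorem and the definition of the dual norms, $\A(w_j-w)$ has a representation \eqref{eq:free} in which all coefficients tend to zero strongly in $L_r(U)$. Since $|U|<\infty$, we may lower $r$ so that $1<r<\min\{p,q\}$. Thus $w_j-w$ is asymptotically $\A$-free on $U$. Lemmas~\ref{lem:cutoff} and~\ref{lem:conv} verify the hypothesis of Proposition~\ref{prop:local}.
\end{proof}

\section{Pseudo-differential constraints}\label{sec:pseudo}
A side condition $\Sd u=0$ in \eqref{eq:intro} leads to the following variant, cf.\ \cite[Section~5]{SX}. Let $\Sd$ be a homogeneous constant-rank operator in space with $\Image\Sd^\ast[\xi_x]\subset\Image\Qd[\xi_x]$, and let $\Pi_\Sd[\xi_x]$ be the orthogonal projection onto $\ker\Sd[\xi_x]$. Let $\widetilde\Pd^\ast$ be a homogeneous differential operator, whose order we again call $k'$, with $\ker\widetilde\Pd^\ast[\xi_x]=\Qd^\ast[\xi_x](\ker\Sd[\xi_x])$ for $\xi_x\neq0$. Put
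\[
\widetilde\A(\epsilon,\sigma)=(\partial_t\epsilon-\widetilde\B\sigma,\ \widetilde\Pd^\ast\epsilon),\qquad\widetilde\B=\Qd^\ast\Pi_\Sd\Qd .
\]
Up to sign, $\widetilde\B[\xi_x]$ is the product of $\Qd^\ast[\xi_x]\Pi_\Sd[\xi_x]$ with its adjoint, so its image is $\ker\widetilde\Pd^\ast[\xi_x]$. Its rank is constant because $\ker\Qd^\ast[\xi_x]\subset\ker\Sd[\xi_x]$. Hence \ref{B} holds, and Lemmas~\ref{lem:proj}, \ref{lem:conv} and Proposition~\ref{prop:local} apply to $\widetilde\A$. Only the cut-off needs a further argument, which is a periodic variant of Tartar's commutation lemma \cite{Tar}.

\begin{theorem}[Result \ref{R2}]\label{thm:pseudo}
Theorem~\ref{thm:main} holds with $\widetilde\A$ in place of $\A$. Here, as in \cite{SX}, either $\Omega=\T_d$, or $\Omega\subset(0,1)^d$ and $\widetilde\B$ acts on the extension of $\sigma$ by zero to $\T_d$.
\end{theorem}

\begin{proof}
As before, we may assume that $r<\min\{p,q\}$ and that $(\epsilon_j,\sigma_j)=w_j-w$ satisfies \eqref{eq:free} on $U$. Write $\widetilde\B=\sum_{|\alpha|=2k}\partial_x^\alpha M_\alpha$ with spatial multipliers $M_\alpha$ of degree $0$. Let $\eta\in C_c^\infty(D)$ for a small cube $D$ with time interval $J$. Since $M_\alpha$ acts at each fixed time, we may replace $\sigma_j$ by $\sigma_j\mathbf 1_{J\times\Omega}$ and view it as a function on $\T$.

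We have $M_\alpha\sigma_j\weakto0$ in $L_r(\T)$. By \eqref{eq:Leibniz}, $\eta(\epsilon_j,\sigma_j)$ therefore satisfies \eqref{eq:free} on $\T$, up to the extra term $\sum_{|\alpha|=2k}\partial_x^\alpha[\eta,M_\alpha]\sigma_j$ in the first equation. The proof of Lemma~\ref{lem:conv} still gives \eqref{eq:star} if
\[
H_\kappa^{-1}\partial_x^\alpha[\eta,M_\alpha]\quad\text{is compact on }L_r(\T)\text{ for }|\alpha|=2k .
\]
This operator has norm at most $C_\kappa\|\eta\|_{L_\infty}$. By uniform approximation it suffices to treat $\eta=e^{2\pi i\omega\cdot z}$ with $\omega\in\Z^{d+1}$. Then $[\eta,M_\alpha]=(\eta M_\alpha\eta^{-1}-M_\alpha)\eta$. The operator in parentheses is bounded on every $L_s$ and has the symbol
\[
M_\alpha[\xi_x-\omega_x]-M_\alpha[\xi_x]=O\bigl((1+|\xi_x|)^{-1}\bigr).
\]
Its product with $H_\kappa^{-1}\partial_x^\alpha$ thus obeys a bound of the form \eqref{eq:decay}, and is compact by Lemma~\ref{lem:mult}\,\ref{m2}. Proposition~\ref{prop:local} finishes the proof.
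\end{proof}

\section{Application to Navier--Stokes}\label{sec:NS}
Let $d\ge2$, $p>\frac{2d}{d+2}$, $q=\frac p{p-1}$ and $U=(0,T)\times\Omega$, where $\Omega$ is $\T_d$ or a bounded Lipschitz domain. Identify $\R^m$ with the trace-free symmetric matrices and take $\Qd=\Div$ and $\Sd=\Div$. Then $k=1$, $\Pi_\Sd$ is the Leray projection, and $\Qd^\ast u$ equals the symmetric gradient $\epsilon(u)$ if $\Div u=0$.

Fix $u_0$ in the $L_2$-closure of the solenoidal test fields. A \emph{flow} consists of a stress $\sigma\in L_q(U;\R^m)$ and a solenoidal velocity $u\in L_\infty(0,T;L_2)\cap L_p(0,T;\W^1_p)$, periodic or with zero boundary values, such that
\begin{equation}\label{eq:NS}
\int_Uu\cdot\partial_t\psi+(u\otimes u-\sigma)\cdot\nabla\psi\dd z=-\int_\Omega u_0\cdot\psi(0)\dd x
\end{equation}
for all solenoidal $\psi\in C_c^\infty([0,T)\times\Omega)$. Let $f$ be $\widetilde\A$-quasiconvex with \eqref{eq:growth}, fix weights $c_1,c_2,c_3>0$, and set
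\[
I(u,\sigma)=\int_Uf(\epsilon(u),\sigma)\dd z,\qquad
\mathcal E(u,\sigma)=c_1\|u\|_{L_\infty(L_2)}^2+c_2\|\epsilon(u)\|_{L_p}^p+c_3\|\sigma\|_{L_q}^q .
\]
The next two statements are pressure-free forms of \cite[Theorems~6.5, 6.7 and~7.3]{SX}. There, control of the kinetic energy is built into the admissible class; here we state it as a hypothesis on the sequence.

\begin{theorem}[Result \ref{R3}]\label{thm:NS}
Every sequence of flows with bounded $\mathcal E$ has a subsequence $(u_j,\sigma_j)$ that converges weakly in $L_p(\W^1_p)\times L_q$ to a flow $(u,\sigma)$, and $I(u,\sigma)\le\liminf_jI(u_j,\sigma_j)$.
\end{theorem}

\begin{proof}
\textit{Step 1: Compactness.} This part is classical, cf.\ \cite{Lio}. By Korn's inequality and interpolation, $u_j$ is bounded in $L_p(\W^1_p)$ and in $L_{p(d+2)/d}(U)$, and the last exponent exceeds $2$. By \eqref{eq:NS}, $\partial_tu_j$ is bounded in $L_q(V')$, where $V$ is the closure of the solenoidal test fields in $\W^l_2$ and $l>\frac d2+1$. Since $\W^1_p$ embeds compactly into $L_2$, the Aubin--Lions lemma gives a weakly convergent subsequence with $u_j\to u$ in $L_p(L_2)$. Hence $u_j\to u$ in $L_{2r}(U)$ for some $1<r<\min\{p,q\}$, and the limit $(u,\sigma)$ is a flow.

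\smallskip\noindent\textit{Step 2: Localisation.} Put $h_j=u_j-u$, and let $\tau_j$ be the trace-free part of $\sigma_j-\sigma-u_j\otimes u_j+u\otimes u$. In $L_r$ we have $h_j\to0$, $\nabla h_j\weakto0$ and $\tau_j\weakto0$. As in \cite{BDS}, we avoid the pressure by taking the curl: \eqref{eq:NS} implies $\partial_t\curl h_j=\curl\Div\tau_j$ in $U$. For a small cube $D$ and $\eta\in C_c^\infty(D)$, define on $\T$
\[
v_j=\bigl(\Qd^\ast\Pi_\Sd(\eta h_j),\ \eta\tau_j\bigr).
\]
The first component equals $\Qd^\ast(\eta h_j)-\Qd^\ast\nabla\Delta^{-1}(\nabla\eta\cdot h_j)$, so
\begin{equation}\label{eq:close}
v_j-\eta\,(\epsilon(h_j),\sigma_j-\sigma)\longrightarrow0\quad\text{in }L_r(\T).
\end{equation}
The second component of $\widetilde\A v_j$ vanishes. Since $\Pi_\Sd=\curl^\dagger\curl$ for $\xi_x\neq0$, the first is obtained by applying $\Qd^\ast\curl^\dagger$, a spatial multiplier of degree $0$, to
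\[
\curl\bigl(\partial_t(\eta h_j)-\Div(\eta\tau_j)\bigr)
=\partial_t(\nabla\eta\wedge h_j)+(\partial_t\eta)\curl h_j+\sum_{|\alpha|\le1}\partial_x^\alpha(\eta_\alpha\tau_j).
\]
Here $\eta_\alpha$ are smooth tensor fields supported in $D$, and $\nabla\eta\wedge h_j=\curl(\eta h_j)-\eta\curl h_j$ tends to zero strongly in $L_r$. So $v_j$ is asymptotically $\widetilde\A$-free. By Lemma~\ref{lem:conv}, \eqref{eq:bound} and \eqref{eq:close}, Proposition~\ref{prop:local} applies to $w_j=(\epsilon(u_j),\sigma_j)$.
\end{proof}

\begin{corollary}[Existence of minimisers]\label{cor:NS}
The functional $I$ attains its minimum on every non-empty set of flows of the form $\{\mathcal E\le C\}$. It attains its minimum among all flows if $p\ge\frac{3d+2}{d+2}$ and, with positive constants,
\[
f(\hat\epsilon,\hat\sigma)\ge C_2(|\hat\epsilon|^p+|\hat\sigma|^q)-C_3-C_4\,\hat\epsilon\cdot\hat\sigma .
\]
\end{corollary}

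\begin{proof}
The first claim follows from Theorem~\ref{thm:NS}, because $\mathcal E$ is weakly lower semicontinuous. For $p\ge\frac{3d+2}{d+2}$, flows exist by \cite[Chapter~2, \S5]{Lio}. Moreover $u\otimes u\in L_q$, so every flow can be tested with its own velocity, which gives
\[
\tfrac12\|u(t)\|_{L_2}^2+\int_0^t\int_\Omega\epsilon(u)\cdot\sigma\dd x\dd t'=\tfrac12\|u_0\|_{L_2}^2 .
\]
In particular $\int_U\epsilon(u)\cdot\sigma\dd z\le\frac12\|u_0\|_{L_2}^2$. The lower bound on $f$ now controls $\|\epsilon(u)\|_{L_p}$ and $\|\sigma\|_{L_q}$ along a minimising sequence, and the identity then controls $\|u\|_{L_\infty(L_2)}$. Theorem~\ref{thm:NS} provides a minimiser.
\end{proof}

\end{document}
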